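\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short solution of the discrete Yamabe problem\\ for polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Poz Kou\v{r}imsk\'a proved that every discrete conformal class of polyhedral surfaces contains a surface whose angle defects are proportional to the areas of its Voronoi cells. We give a short proof that covers all genera at once. We express the cone angles and the Voronoi areas as integrals over one fixed hyperbolic surface with cusps. A pointwise bound on the distance to the horocycles then shows that the relevant energy attains its minimum. No analysis of degenerating triangles is needed.
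\end{abstract}

\section{Introduction}

In dimension two, the Yamabe problem is the search for a metric of constant Gaussian curvature in a given conformal class, and the uniformization theorem solves it. This article concerns the polyhedral version of the problem posed by Hana Dal Poz Kou\v{r}imsk\'a~\cite{K}.

Let $S$ be a closed connected oriented surface and let $V\subset S$ be finite and non-empty. A \emph{PL-metric} on $(S,V)$ is a flat metric with conical singularities, all of them in $V$. Write $\alpha_i$ for the cone angle at $i\in V$ and $W_i=2\pi-\alpha_i$ for the \emph{angle defect}. Write $A_i$ for the area of the \emph{Voronoi cell} of $i$, the set of points for which $i$ is a nearest point of $V$.

\begin{definition}[\cite{K}]
The \textbf{discrete Gaussian curvature} at $i\in V$ is $K_i=W_i/A_i$.
\end{definition}

Discrete conformal equivalence goes back to the vertex scaling of Feng Luo~\cite{L}. We use the version that allows the triangulation to change~\cite{BPS,GLSW,Sp}, recalled in Definition~\ref{def:conformal}. Our aim is a new proof of the main theorem of~\cite{K}.

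\begin{theorem}[Discrete uniformization theorem]\label{thm:main}
Every PL-metric $d$ on $(S,V)$ is discrete conformally equivalent to a PL-metric with constant discrete Gaussian curvature.
\end{theorem}

The conformal class of $d$ consists of the decorations by horocycles of a single hyperbolic surface $\Sigma$, and these are parametrized by $u\in\R^V$. Let $\delta_u\colon\Sigma\to\R$ be the signed distance to the nearest horocycle, and let $U_i(u)$ be the region where a nearest horocycle is the one at $i$. With $\mu$ the hyperbolic area, we show that
\[
\alpha_i=\mu(U_i(u)),\qquad A_i=\frac38\int_{U_i(u)}e^{2\delta_u}\,d\mu .
\]
Consequently, any minimizer of
\[
2\pi\sum_{i\in V}u_i-\int_\Sigma\delta_u\,d\mu-\pi\chi(S)\log\int_\Sigma e^{2\delta_u}\,d\mu
\]
has constant curvature. This expression involves no triangulation, and a few lines suffice to show that it has a minimizer.

Up to an additive constant, the function above is the function $\F$ of~\cite{K}, so the variational principle is due to that article. There it is assembled, one Penner cell at a time, from the energy of Alexander Bobenko, Ulrich Pinkall and Boris Springborn~\cite{BPS}, which involves the Lobachevsky function. The existence proof in~\cite{K} confines a divergent sequence to one cell by the finiteness theorem of Hirotaka Akiyoshi~\cite{A}, and then determines how triangles and vertex stars degenerate. Genus zero and genus at least two are argued separately, and genus one is quoted from Gu, Luo, Sun and Wu~\cite{GLSW} and from Springborn~\cite{Sp}. Xu Xu and Chao Zheng~\cite{XZ} follow the same scheme to extend the theorem to decorated metrics when $\chi(S)\le0$. The present proof uses none of these steps. It quotes only the basic facts on Delaunay triangulations that underlie the definition of a conformal class.

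Our ingredients have precedents. The formula for $\alpha_i$ is a version for cusps of the classical description of curvature by the area of a Gauss image, and we claim no novelty for it. In particular, Aijin Lin and Chunlei Liu~\cite[Section~6]{LL} compute cone angles from the boundary of the hyperbolic Voronoi cell in order to prove a comparison principle. Differentiating the integral of a minimum of finitely many functions is a standard device in semi-discrete optimal transport~\cite{AHA,GLSY}, and J\'er\^ome Bertrand~\cite{B} used optimal transport to prescribe curvature over compact hyperbolic orbifolds. The formula for $A_i$ is akin to the expression of the area of a convex surface through its support function; see Fran\c{c}ois Fillastre~\cite{F} for the Fuchsian setting. What we add is the use of the two formulas together, and the resulting estimate in Section~\ref{sec:existence}.

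Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:cells} proves the two integral formulas, Section~\ref{sec:variational} derives the variational principle, and Section~\ref{sec:existence} proves Theorem~\ref{thm:main}.

\section{Definitions and standard results}\label{sec:prelim}

Triangulations of $(S,V)$ have vertex set $V$ and may contain loops and multiple edges.

\subsection{Delaunay triangulations of piecewise flat surfaces}

Consider a geodesic triangulation of a PL-metric. For an edge $e$, let $\ell_e$ be its length and let $\beta_e,\gamma_e$ be the two angles opposite to it. The triangulation is \emph{Delaunay} if $\beta_e+\gamma_e\le\pi$ for all $e$. Delaunay triangulations exist, and they refine the tessellation dual to the Voronoi tessellation~\cite{BS}.

The Voronoi edge dual to $e$ joins the circumcentres of the two adjacent triangles. It lies on the perpendicular bisector of $e$ and has length $\frac12\ell_e(\cot\beta_e+\cot\gamma_e)$, possibly zero. The Voronoi cell of $i$ is a fan of triangles with these bases and with heights $\frac12\ell_e$. This gives the usual formula
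\begin{equation}\label{eq:cotan}
A_i=\frac18\sum_{e\text{ at }i}\ell_e^2(\cot\beta_e+\cot\gamma_e),
\end{equation}
in which a loop at $i$ is counted twice.

\subsection{Decorated hyperbolic surfaces}

Let $\Sigma$ be $S\setminus V$ with a complete hyperbolic metric of finite area. By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:GB}
\mu(\Sigma)=2\pi\bigl(|V|-\chi(S)\bigr).
\end{equation}
A \emph{decoration} is a choice of one horocycle at each cusp. In the universal cover $H^2$ it gives a horocycle at every ideal point $p$ above a cusp. We write $b_p\colon H^2\to\R$ for the signed distance to this horocycle, negative inside the horodisc.

For an edge $e$ of an ideal triangulation $\Delta$, let $\lambda_e$ be the signed distance between the horocycles at the ends of a lift of $e$, and put $\ell_e=e^{\lambda_e/2}$. The \emph{Penner coordinates} $(\Delta,\lambda)$ determine the decorated surface, and every real function $\lambda$ on the edges occurs~\cite{P}.

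The triangulation $\Delta$ is an \emph{ideal Delaunay triangulation} if every lifted triangle has a \emph{centre}: a point $o\in H^2$ such that $\min_p b_p(o)$ is attained at all three vertices of the triangle. For small horocycles, this says that a circle about $o$ touches the three horocycles externally and enters no horodisc. The condition is unchanged if all horocycles are moved by the same distance, so the horocycles need not be small in what follows.

\begin{theorem}[{\cite{EP,P}; see \cite[Section~4]{Sp}}]\label{thm:EP}
Every decorated hyperbolic surface has an ideal Delaunay triangulation.
\end{theorem}

\begin{theorem}[{\cite{GLSW}, \cite[Section~4]{Sp}}]\label{thm:dictionary}
Let $(\Delta,\lambda)$ be Penner coordinates and let $\ell=e^{\lambda/2}$. The following are equivalent.
\begin{enumerate}
\item[a)] $\Delta$ is an ideal Delaunay triangulation of the decorated surface given by $(\Delta,\lambda)$.
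\item[b)] The lengths $\ell$ satisfy the strict triangle inequalities, and $\Delta$ is a Delaunay triangulation of the PL-metric glued from Euclidean triangles with these side lengths.
\end{enumerate}
\end{theorem}

\subsection{Discrete conformal classes}

A PL-metric with Delaunay triangulation $\Delta$ and edge lengths $\ell$ \emph{induces} the hyperbolic surface with Penner coordinates $(\Delta,2\log\ell)$. The result does not depend on the choice of $\Delta$~\cite{GLSW,Sp}.

\begin{definition}\label{def:conformal}
Two PL-metrics on $(S,V)$ are \textbf{discrete conformally equivalent} if their induced hyperbolic surfaces, with the decorations forgotten, are isometric by a map homotopic to the identity relative to $V$.
\end{definition}

From now on, $\Sigma$ is the hyperbolic surface induced by the given metric $d$. Fix horocycles $\HH_i$, $i\in V$, that bound pairwise disjoint closed cusp neighbourhoods $B_i$. For $u\in\R^V$, let $\HH(u)$ be the decoration obtained by moving each $\HH_i$ the signed distance $u_i$ towards its cusp.

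Choose an ideal Delaunay triangulation for $\HH(u)$, and let $d(u)$ be the PL-metric that Theorem~\ref{thm:dictionary} provides. By construction $d(u)$ induces $\Sigma$, so it is discrete conformally equivalent to $d$. We denote its cone angles, angle defects and Voronoi areas by $\alpha_i(u)$, $W_i(u)$ and $A_i(u)$.

\section{Cone angles and Voronoi areas as hyperbolic integrals}\label{sec:cells}

\begin{definition}
Let $\delta_i\colon\Sigma\to\R$ be the signed distance to $\HH_i$, negative in the interior of $B_i$. For $u\in\R^V$ put
\[
\delta_u=\min_{i\in V}\,(\delta_i+u_i),\qquad U_i(u)=\{x\in\Sigma\mid \delta_u(x)=\delta_i(x)+u_i\}.
\]
We call $U_i(u)$ the \textbf{hyperbolic Voronoi cell} of $i$.
\end{definition}

Fix $u$, and let the functions $b_p$ refer to the decoration $\HH(u)$. Then $\delta_i+u_i$ lifts to the minimum of $b_p$ over the points $p$ above $i$, and $\delta_u$ lifts to $\min_p b_p$. These minima are attained because the lifts of the $B_i$ form a locally finite family. For $p\ne q$ the set $\{b_p=b_q\}$ is a geodesic. Hence, outside a null set, \emph{exactly one} $p$ attains $\min_p b_p$. In particular, the cells $U_i(u)$ partition $\Sigma$ up to a null set.

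\begin{proposition}\label{prop:integrals}
For all $u\in\R^V$ and $i\in V$,
\[
\alpha_i(u)=\mu(U_i(u)),\qquad A_i(u)=\frac38\int_{U_i(u)}e^{2\delta_u}\,d\mu .
\]
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[gray!20] (45:1.8) arc (45:134.2:1.8) -- (-1.255,2.9) -- (1.273,2.9) -- cycle;
\draw (-4.1,0) -- (4.4,0);
\draw[gray] (-0.6,0) arc (0:180:1.6);
\draw[gray] (4.1,0) arc (0:180:1.7);
\draw (1.8,0) arc (0:180:1.8);
\draw (1.273,1.273) -- (1.273,2.9);
\draw (-1.255,1.291) -- (-1.255,2.9);
\draw[dashed] (-2.2,0) -- (-1.255,1.291) -- (0,0) -- (1.273,1.273) -- (2.4,0);
\fill (1.273,1.273) circle (1.3pt);
\fill (-1.255,1.291) circle (1.3pt);
\node at (1.55,1.72) {$o_m$};
\node at (-1.7,1.8) {$o_{m-1}$};
\node[below] at (-2.2,0) {$p_{m-1}$};
\node[below] at (0,0) {$p_m$};
\node[below] at (2.4,0) {$p_{m+1}$};
\node at (0.5,0.17) {\scriptsize $\beta_m$};
\node at (-0.6,0.15) {\scriptsize $\gamma_{m-1}$};
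\node at (0,1.55) {$C_m$};
\node at (0,2.4) {$P_m$};
\end{tikzpicture}
\caption{The piece $P_m$ of a hyperbolic Voronoi cell. The dashed triangles are similar to triangles of $d(u)$.}
\label{fig:cell}
\end{figure}

\begin{proof}
Use the half-plane model, with $z=(x,y)$ and $d\mu=y^{-2}dx\,dy$, in which a lift of the horocycle of $\HH(u)$ at $i$ is the line $y=1$. A horocycle of Euclidean diameter $h$ at $p\in\R$ has signed distance $-\log h$ from this line. It has signed distance $\log\bigl(|p-p'|^2/(hh')\bigr)$ from a horocycle of diameter $h'$ at $p'$. Moreover,
\[
b_\infty(z)=-\log y,\qquad b_p(z)=\log\frac{|z-p|^2}{hy}.
\]
Thus $b_\infty(z)\le b_p(z)$ if and only if $|z-p|\ge\sqrt h$. It follows that the set
\[
\tilde U=\{z\mid b_\infty(z)\le b_p(z)\text{ for all }p\}
\]
is hyperbolically convex, and contains the vertical ray above each of its points.

\smallskip\noindent\textbf{Step 1: The flat triangles appear in the half-plane.}
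Lift the ideal Delaunay triangulation. Let $p_m$, $m\in\Z$, be the feet of its vertical edges, in increasing order. The stabilizer of $\infty$ in the deck group is generated by a translation that shifts the index by the degree $s$ of $i$.

Let $T_m$ be the triangle with vertices $\infty,p_m,p_{m+1}$, and let $o_m$ be its centre. In the metric $d(u)$, the corresponding flat triangle has sides $\ell_m$, $\ell_{m+1}$, $\ell_m'$, which belong to the edges $\infty p_m$, $\infty p_{m+1}$, $p_mp_{m+1}$. Denote the opposite angles by $\beta_m$, $\gamma_m$, $\theta_m$, respectively. Then $\alpha_i(u)=\theta_1+\dots+\theta_s$.

The horocycle at $p_m$ has diameter $\ell_m^{-2}$. So $\{b_\infty=b_{p_m}\}$ is the semicircle $C_m$ of radius $1/\ell_m$ about $p_m$. Since $o_m\in C_m\cap C_{m+1}$, the distance formulas give
\[
|o_m-p_{m+1}|=\frac{\ell_m}{\ell_m\ell_{m+1}},\qquad
|o_m-p_m|=\frac{\ell_{m+1}}{\ell_m\ell_{m+1}},\qquad
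|p_{m+1}-p_m|=\frac{\ell'_m}{\ell_m\ell_{m+1}}.
\]
Hence the Euclidean triangle $p_mp_{m+1}o_m$ is similar to the flat triangle of $T_m$. Its angle at $p_m$ is $\beta_m$ and its angle at $p_{m+1}$ is $\gamma_m$; see Figure~\ref{fig:cell}.

\smallskip\noindent\textbf{Step 2: The shape of the cell.}
Parametrize $C_m$ by
\[
x=p_m+\frac{\cos t}{\ell_m},\qquad y=\frac{\sin t}{\ell_m}.
\]
By Step~1, $o_m$ has parameter $\beta_m$ and $o_{m-1}$ has parameter $\pi-\gamma_{m-1}$. The angles $\beta_m$ and $\gamma_{m-1}$ are the two angles opposite the edge $\infty p_m$, so the Delaunay condition gives $\beta_m\le\pi-\gamma_{m-1}$. Therefore $\Re o_{m-1}\le\Re o_m$. By periodicity, the strips $\Re o_{m-1}\le x\le\Re o_m$ tile the half-plane; some of them may have width zero.

Let $P_m$ be the part of the $m$-th strip that lies on or above $C_m$. The centres lie in $\tilde U$. So does the arc of $C_m$ from $o_{m-1}$ to $o_m$, by convexity, and hence so does $P_m$. No point below $C_m$ lies in $\tilde U$. Thus $\tilde U=\bigcup_m P_m$.

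The deck group acts transitively on the ideal points above $i$, so $P_1\cup\dots\cup P_s$ projects onto $U_i(u)$. If $z$ and $gz$ lie in $\tilde U$ for a deck transformation $g$ that does not fix $\infty$, then both $\infty$ and $g^{-1}\infty$ attain $\min_pb_p(z)$. Hence the projection is injective outside a null set. On $\tilde U$ we have $e^{\delta_u}=1/y$.

\smallskip\noindent\textbf{Step 3: Integration.}
Integrate over $P_m$ first in $y$, and use $|dx|=y\,dt$ along $C_m$:
\begin{align*}
\int_{P_m}\frac{dx\,dy}{y^2}&=\int_{\beta_m}^{\pi-\gamma_{m-1}}dt=\pi-\beta_m-\gamma_{m-1},\\
\int_{P_m}\frac{dx\,dy}{y^4}&=\int_{\beta_m}^{\pi-\gamma_{m-1}}\frac{\ell_m^2\,dt}{3\sin^2t}=\frac{\ell_m^2}{3}(\cot\beta_m+\cot\gamma_{m-1}).
\end{align*}
Now sum over $m=1,\dots,s$. Since $\gamma_0=\gamma_s$, the first line gives $\sum(\pi-\beta_m-\gamma_m)=\sum\theta_m=\alpha_i(u)$. By~\eqref{eq:cotan}, the second line gives $\frac83A_i(u)$.
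\end{proof}

\section{The variational principle}\label{sec:variational}

\subsection{A bound on the distance to the horocycles}

Let $\Sigma_0$ be the compact surface that remains when the interiors of the $B_i$ are removed. Let $D$ be its diameter in $\Sigma$, and put $r(x)=\dist(x,\Sigma_0)$. In each cusp, the horocycle at depth $r$ has length proportional to $e^{-r}$. Therefore
\begin{equation}\label{eq:integrable}
\int_\Sigma e^{r/2}\,d\mu<\infty,\qquad\text{and so}\qquad\int_\Sigma r\,d\mu<\infty .
\end{equation}

\begin{lemma}\label{lem:bound}
If $\min_iu_i=0$ and $\max_iu_i=M$, then
\[
-r\le\delta_u\le D+\min(r,\,M-r)\qquad\text{on }\Sigma .
\]
\end{lemma}

\begin{proof}
For every $i$ we have $-r\le\delta_i\le D+r$. The left inequality holds because $\delta_i=-r$ on $B_i$ and $\delta_i\geq0$ elsewhere. The right one holds because $\HH_i\subset\Sigma_0$. As $u\geq0$ and some $u_i$ vanishes, it follows that $-r\le\delta_u\le D+r$.

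On $B_j$ we also have $\delta_u\le\delta_j+u_j\le M-r$. On $\Sigma_0$, where $r=0$, we have $\delta_u\le D\le D+M-r$.
\end{proof}

\subsection{The functions $\E$, $A_{tot}$ and $\F$}

\begin{definition}
For $u\in\R^V$ put
\begin{gather*}
\E(u)=2\pi\sum_{i\in V}u_i-\int_\Sigma\delta_u\,d\mu,\qquad
A_{tot}(u)=\frac38\int_\Sigma e^{2\delta_u}\,d\mu,\\
\F(u)=\E(u)-\pi\chi(S)\log A_{tot}(u).
\end{gather*}
\end{definition}

Adding a constant $c$ to all $u_i$ adds $c$ to $\delta_u$. Together with Lemma~\ref{lem:bound} and~\eqref{eq:integrable}, this shows for every $u$ that $\delta_u$ is integrable and bounded above. So the three functions are well defined.

\begin{proposition}[Variational principle]\label{prop:variational}
The function $\F$ is continuous and satisfies $\F(u+c(1,\dots,1))=\F(u)$ for all $c\in\R$. Its partial derivatives exist everywhere and are given by
\[
\frac{\partial\F}{\partial u_i}(u)=W_i(u)-\frac{2\pi\chi(S)}{A_{tot}(u)}\,A_i(u).
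\]
\end{proposition}

\begin{proof}
Continuity follows from $|\delta_u-\delta_v|\le\|u-v\|_\infty$. By~\eqref{eq:GB}, adding $c(1,\dots,1)$ to $u$ increases $\E$ by $2\pi|V|c-\mu(\Sigma)c=2\pi\chi(S)c$. It increases $\log A_{tot}$ by $2c$, so $\F$ does not change.

Fix $u$. Almost every $x\in\Sigma$ lies in exactly one cell $U_j(u)$, and then $\delta_v(x)=\delta_j(x)+v_j$ for all $v$ near $u$. Hence $\partial\delta_u/\partial u_i$ is the indicator function of $U_i(u)$ almost everywhere. For increments of size at most $1$, the difference quotients of $\delta_u$ and $e^{2\delta_u}$ are uniformly bounded on $\Sigma$, and $\mu(\Sigma)<\infty$. Dominated convergence and Proposition~\ref{prop:integrals} give
\[
\frac{\partial\E}{\partial u_i}=2\pi-\mu(U_i(u))=W_i(u),\qquad
\frac{\partial A_{tot}}{\partial u_i}=\frac34\int_{U_i(u)}e^{2\delta_u}\,d\mu=2A_i(u).\qedhere
\]
\end{proof}

\section{Existence of metrics with constant curvature}\label{sec:existence}

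\begin{proposition}\label{prop:coercive}
There is a constant $C$ such that $\F(u)\geq\frac\pi2\max_iu_i-C$ whenever $\min_iu_i=0$.
\end{proposition}

\begin{proof}
Let $M=\max_iu_i$. The constants below do not depend on $u$. Since $\sum_iu_i\geq M$ and $\delta_u\le D+r$,
\begin{equation}\label{eq:E}
\E(u)\geq2\pi M-\int_\Sigma(D+r)\,d\mu=2\pi M-C_1 .
\end{equation}
A minimum is at most a weighted average, so Lemma~\ref{lem:bound} also gives
\[
-2r\le2\delta_u\le2D+\tfrac54r+\tfrac34(M-r)=2D+\tfrac34M+\tfrac12r .
\]
Exponentiating and integrating, we obtain from~\eqref{eq:integrable} that
\[
-C_2\le\log A_{tot}(u)\le\tfrac34M+C_2 .
\]
Use the upper bound if $\chi(S)=2$ and the lower bound if $\chi(S)\le0$. In both cases
\[
\pi\chi(S)\log A_{tot}(u)\le\tfrac{3\pi}2M+C_3 .
\]
Subtracting this from~\eqref{eq:E} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the closed set $N=\{u\in\R^V\mid\min_iu_i=0\}$ we have $\max_iu_i=\|u\|_\infty$. By Proposition~\ref{prop:coercive}, the continuous function $\F$ attains its minimum over $N$ at some point $u$. Since $\F$ is invariant under adding constants, $u$ minimizes $\F$ over all of $\R^V$. The partial derivatives of $\F$ therefore vanish at $u$, and Proposition~\ref{prop:variational} yields
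\[
\frac{W_i(u)}{A_i(u)}=\frac{2\pi\chi(S)}{A_{tot}(u)}\qquad\text{for all }i\in V .
\]
Thus $d(u)$, which is discrete conformally equivalent to $d$, has constant discrete Gaussian curvature.
\end{proof}

\begin{remark}
The same argument recovers the existence part of the theorem of Gu, Luo, Sun and Wu~\cite{GLSW}. Let $\Theta_i>0$ satisfy $\sum_i\Theta_i=2\pi(|V|-\chi(S))$. The function $\sum_i\Theta_iu_i-\int_\Sigma\delta_u\,d\mu$ is continuous and invariant under adding constants. On $N$ it is at least $(\min_i\Theta_i)\max_iu_i-C_1$, as in~\eqref{eq:E}. So it has a minimizer $u$, and there $\alpha_i(u)=\Theta_i$ for all $i$.
\end{remark}

\end{document}
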